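\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of the Virasoro constraints for symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Virasoro conjecture does not extend from projective
surfaces to symplectic 4-manifolds. The Seiberg-Witten basic classes give an
obstruction to the existence of the grading used in the Virasoro operators.
We construct simply connected symplectic 4-manifolds, homeomorphic to
projective surfaces, for which the constraints fail for every grading of
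Hodge type. We also construct examples with $H_1=0$ for which they fail for
every grading, even with complex weights.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

The Virasoro conjecture of Eguchi, Hori, Xiong, and Katz \cite{EHX,EJX,Ge}
concerns nonsingular projective varieties. It was proven for curves by
Okounkov and Pandharipande \cite{OP}, and for semisimple targets by Givental
and Teleman \cite{Gi,Te}. Proofs have recently been announced for complete
intersections \cite{OAI} and for all projective varieties \cite{LiuW}.

Gromov-Witten invariants depend only on the symplectic structure of the
target. The Virasoro operators also require a grading of the cohomology, which
is taken from the Hodge decomposition. One may therefore ask whether the
constraints belong to symplectic geometry or to K\"ahler geometry. In real
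dimension 2 there is no difference, and \cite{OP} settles the question.

Real dimension 4 looks favorable for a symplectic version. A simply connected
symplectic 4-manifold has odd $b^+$, so there are candidate Hodge numbers
$$h^{2,0}=h^{0,2}=\frac{b^+-1}{2}, \qquad h^{1,1}=b^-+1.$$
They satisfy the Libgober-Wood identity \cite{LW}, the relation between Hodge
and Chern numbers which the Virasoro bracket requires.

We prove that the constraints nevertheless fail in dimension 4. No change of
the grading repairs them in general. The announced results
\cite{OAI,LiuW} are not used.

\subsection{The Gromov-Witten theory of symplectic 4-manifolds}

\subsubsection{}

Let $X$ be a closed connected symplectic 4-manifold with $b_1(X)=0$. Let
$$H=H^0\oplus H^2\oplus H^4$$
be its complex cohomology, with Poincar\'e pairing $(\,,\,)$ and point class
$\pt$. Curve classes are regarded as elements of $H^2$ by Poincar\'e duality.

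We write $\lang \prod\tau_{k_i}(\gamma_i)\rang_{g,\beta}$ for the connected
descendent invariants \cite{RT,LiT}. Unstable degree 0 invariants are zero.
For variables $t_k\in H$, let $\xi=\sum_{k\geq0}\tau_k(t_k)$ and
$$Z=\exp\left(\sum_{g,\beta,l}\frac{\hbar^{g-1}Q^\beta}{l!}
\lang \xi^l\rang_{g,\beta}\right).$$
An equation $LZ=0$ means that every coefficient of $Z^{-1}LZ$ vanishes.

\subsubsection{}

\emph{Virasoro data} on $H$ consist of a skew-adjoint endomorphism $\mu$ and a
self-adjoint endomorphism $\rho$ with $[\mu,\rho]=\rho$. We call $\mu$ the
\emph{grading} and its eigenvalues the \emph{weights}. No compatibility with
the cohomological degree or with $c_1(X)$ is assumed.

For a projective surface, the conjecture takes $\mu=p-1$ on $H^{p,q}$ and
takes $\rho$ to be multiplication by $c_1(X)$. We call any grading with
weights in $\{-1,0,1\}$ a grading of \emph{Hodge type}.

Virasoro data determine operators $L_k$, $k\geq -1$, by quantization of
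$$\ell_{-1}=\frac1z,\qquad
\ell_0=z\frac{d}{dz}+\frac12+\mu+\frac{\rho}{z},\qquad
\ell_k=\ell_0(z\ell_0)^k,$$
see \cite{DZ,Ge,Gi}. They satisfy $[L_j,L_k]=(j-k)L_{j+k}$.

Let $q_k=t_k-\delta_{k,1}1$. Let $\partial_k(v)$ denote differentiation in the
variable $t_k$ in the direction $v$, with coefficients placed to the left of
derivatives. The first two operators are
\begin{align*}
L_{-1}&=\sum_{k\geq0}\partial_k(q_{k+1})+\frac{(t_0,t_0)}{2\hbar},\\
L_0&=\sum_{k\geq0}\partial_k\Big((k+\tfrac12+\mu)q_k+\rho q_{k+1}\Big)
+\frac{(\rho t_0,t_0)}{2\hbar}+\frac14\tr\left(\frac14-\mu^2\right).
\end{align*}
The constant in $L_0$ cannot be adjusted. For dual bases $e_a,e^a$ of $H$, the
second order part of $L_1$ is
$$\frac\hbar2\sum_a\partial_0\big((\tfrac14-\mu^2)e_a\big)\,\partial_0(e^a),$$
and the relation $[L_1,L_{-1}]=2L_0$ then fixes the constant.

The constraint $L_{-1}Z=0$ is the string equation and always holds.

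\subsubsection{}

Assume $b^+(X)>1$. Let $B\subset H^2$ be the span of the Seiberg-Witten basic
classes, and define
$$r(X)=\text{rank of the intersection form restricted to } B^\perp .$$
This number is a diffeomorphism invariant. Our first result restricts the
possible gradings in terms of $r(X)$.

\begin{tm}\label{obs}
Let $X$ satisfy $b_1=0$, $b^+>1$, and $c_1^2\neq0$. Suppose $L_kZ=0$ for some
Virasoro data and at least one $k\geq0$. Then the nonzero weights, listed with
multiplicity, are
$$\pm1,\ \pm\lambda_1,\ \ldots,\ \pm\lambda_j,$$
where
$$2j\leq r(X), \qquad \lambda_1^2+\dots+\lambda_j^2=\frac{b^+-1}{2}.$$
\end{tm}

For a projective surface, the basic classes have type $(1,1)$, so
$r(X)\geq 2p_g$. The Hodge grading meets the condition with $j=p_g$ and all
$\lambda_i=1$.

\subsubsection{}

For symplectic manifolds, $r(X)$ can remain bounded while $b^+$ grows.

\begin{tm}\label{sc}
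For every $n\geq3$, there is a simply connected closed symplectic 4-manifold
$X_n$ with
$$b^+=2n^2+1,\qquad b^-=2n^2+9,$$
and the following property. If all weights of the Virasoro data have absolute
value less than $n/\sqrt6$, then
$$L_kZ\neq0\quad\text{for every } k\geq0.$$
In particular, the constraints fail for every grading of Hodge type.

The same property holds for every symplectic blow-up of $X_n$. The blow-up at
$8n^2+1$ points is homeomorphic to a nonsingular projective surface.
\end{tm}

If the fundamental group is only required to be perfect, every grading can be
excluded.

\begin{tm}\label{all}
For every $n\geq2$, there is a closed symplectic 4-manifold $X_n'$ with
$$H_1(X_n',\Z)=0,\qquad b^+=b^-=2n^2-1,$$
such that $L_kZ\neq0$ for all Virasoro data and all $k\geq0$.
\end{tm}

\subsubsection{}

These results are obstructions. They fall short of a determination of the
theory of the kind given for curves in \cite{OP}. We do not prove that the
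condition of Theorem \ref{obs} is sufficient, and the case $b^+=1$ is not
treated. Nor do we exclude constraints which are not built from a pair
$(\mu,\rho)$ as above.

\subsection{Plan of the paper}

Theorem \ref{obs} is proven in Section \ref{one} by comparing $L_0$ with the
equation of Hori \cite{H}. For projective targets, this comparison is the known
source of the Libgober-Wood identity in the subject, see \cite{EJX,Ge}. Here we
also use the terms of positive degree.

In Section \ref{two}, Lagrangian tori are placed in the span of the basic
classes by the knot surgery of Fintushel and Stern \cite{FS2}. The device of
varying the orientations of the tori goes back to \cite{MT,Sm}.

The examples are constructed in Section \ref{three}. Luttinger surgery on a
product of curves was used to kill homology in \cite{FPS}. The fundamental
group is killed by a chain of commutator relations, in the spirit of
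\cite{ABBKP}.

\section{The obstruction}\label{one}

\subsection{Overview}

Every symplectic target satisfies a homogeneity equation which resembles
$L_0Z=0$. If both equations hold, their difference is a first order symmetry of
$Z$. We show that the symmetry annihilates all basic classes. The constant
terms then determine the trace of its square.

Throughout the section, $X$ satisfies the hypotheses of Theorem \ref{obs}. Let
$\chi$ denote its Euler characteristic.

\subsection{Basic classes}

Let $W\subset H^2$ be the span of the classes $\beta\neq0$ for which
\begin{equation}\label{nz}
\lang\tau_0(\pt)^d\rang_{g,\beta}\neq0
\end{equation}
for some $g,d\geq0$. We use three results on closed symplectic 4-manifolds with
$b_1=0$ and $b^+>1$. Let $K=-c_1(X)$.
\begin{enumerate}
\item[(i)] The class $K$ is basic \cite{T1}.
\item[(ii)] The basic classes are the classes $2A-K$ for which Taubes's
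invariant $\mathrm{Gr}(A)$ is nonzero. In particular, $\mathrm{Gr}(K)\neq0$
\cite{T2}.
\item[(iii)] The generating series of the invariants $\mathrm{Gr}(A)$ is a
product, over classes $\beta$ satisfying \eqref{nz}, of power series in
$Q^\beta$ with constant term 1 \cite{IP}.
\end{enumerate}
By (iii), every $A$ with $\mathrm{Gr}(A)\neq0$ lies in $W$. Hence, by (ii),
\begin{equation}\label{BW}
c_1(X)\in B\subset W.
\end{equation}

\subsection{The difference equation}

Let $\mu_0$ act by $-1,0,1$ on $H^0,H^2,H^4$, and let $\rho_0$ be
multiplication by $c_1(X)$. The genus 1, degree 0 invariants with one marking
are
\begin{equation}\label{g1}
\lang\tau_1(1)\rang_{1,0}=\frac{\chi}{24},\qquad
\lang\tau_0(a)\rang_{1,0}=-\frac{(c_1,a)}{24}\quad (a\in H^2).
\end{equation}
The dimension constraint and the dilaton and divisor equations combine to give
Hori's equation \cite{H,Ge}: the operator
$$\sum_{k\geq0}\partial_k\Big((k+\tfrac12+\mu_0)q_k+\rho_0q_{k+1}\Big)
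+\frac{(\rho_0t_0,t_0)}{2\hbar}+\frac{\chi-2c_1^2}{48}$$
annihilates $Z$.

Now suppose $L_kZ=0$ for some $k\geq0$. Since $L_{-1}Z=0$ and
$$[L_k,L_{-1}]=(k+1)L_{k-1},$$
descending induction gives $L_0Z=0$. Let
$$\nu=\mu-\mu_0,\qquad \sigma=\rho-\rho_0,\qquad
C=\frac14\tr\left(\frac14-\mu^2\right)-\frac{\chi-2c_1^2}{48}.$$
The operator $\nu$ is skew-adjoint. Subtracting Hori's equation gives
$$\left(\sum_{k\geq0}\partial_k(\nu q_k+\sigma q_{k+1})
+\frac{(\sigma t_0,t_0)}{2\hbar}+C\right)Z=0.$$

Let $u=\nu(1)$ and $s=\sigma(1)$. We need only the coefficients with primary
insertions:
\begin{multline}\label{diff}
\lang\big(\tau_1(u)+\tau_0(s)\big)\prod_{i=1}^l\tau_0(\gamma_i)\rang_{g,\beta}
\\=\sum_{i=1}^l\lang\tau_0(\nu\gamma_i)\prod_{h\neq i}\tau_0(\gamma_h)
\rang_{g,\beta}.
\end{multline}
There are two exceptions to \eqref{diff}. For $(g,\beta,l)=(0,0,2)$, the term
$(\sigma\gamma_1,\gamma_2)$ is added to the right side. For
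$(g,\beta,l)=(1,0,0)$, the constant $C$ is added to the right side.

\subsection{Analysis of the difference equation}

\subsubsection{}

We begin in genus 0 and degree 0. Let $\mm=H^2\oplus H^4$ be the maximal ideal
of $H$. The symplectic class has nonzero square, so $\mm^2=H^4$.

\begin{lm}\label{filt}
The operator $\nu$ preserves the filtration $H\supset\mm\supset\mm^2$.
\end{lm}

\begin{proof}
For $(g,\beta,l)=(0,0,3)$, equation \eqref{diff} reads
$$\int_X uabc=\int_X\big((\nu a)bc+a(\nu b)c+ab(\nu c)\big).$$
By skew-adjointness,
$$\nu(ab)=(\nu a)b+a(\nu b)-uab.$$
Hence $Da=\nu a-ua$ defines a derivation of $H$.

Let $a\in\mm$ be nonzero, and let $e$ be minimal with $a^e=0$. Then
$ea^{e-1}Da=0$, so $Da$ is not a unit. Therefore $D$ preserves $\mm$, and also
$\mm^2$. Multiplication by $u$ preserves both ideals as well.
\end{proof}

Since $\nu$ is skew-adjoint, its graded pieces are a scalar $-\theta$ on $H^0$,
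a skew-adjoint operator $\bar\nu$ on $H^2$, and the scalar $\theta$ on $H^4$.
Let $s_2$ be the component of $s$ in $H^2$.

\subsubsection{}

We next use the invariants of positive degree.

\begin{lm}\label{pos}
We have $\theta=0$, $\ \bar\nu W=0$, and $s_2\in W^\perp$.
\end{lm}

\begin{proof}
Let $\beta\neq0$ satisfy \eqref{nz}. Apply \eqref{diff} to $d$ point
insertions. By the dimension constraint, only the component $-\theta$ of $u$
and the component $s_2$ of $s$ contribute. Use the dilaton and divisor
equations, and divide by the invariant \eqref{nz}. The result is
\begin{equation}\label{e1}
-\theta(2g-2+d)+(s_2,\beta)=d\theta.
\end{equation}

Now add an insertion $a\in H^2$. The component of $\nu a$ in $H^4$ does not
contribute, again by dimension. We obtain
\begin{equation}\label{e2}
\big(-\theta(2g-1+d)+(s_2,\beta)\big)(a,\beta)
=d\theta\,(a,\beta)+(\bar\nu a,\beta).
\end{equation}
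Equations \eqref{e1} and \eqref{e2} give
$(\bar\nu a,\beta)=-\theta(a,\beta)$ for all $a$. Hence
$\bar\nu\beta=\theta\beta$, and $\bar\nu$ acts on $W$ by the scalar $\theta$.

By \eqref{BW}, $c_1\in W$. Therefore
$$0=(\bar\nu c_1,c_1)=\theta\,c_1^2,$$
so $\theta=0$. The last claim follows from \eqref{e1}.
\end{proof}

\subsubsection{}

The remaining equation we need lies in genus 1 and degree 0.

\begin{lm}\label{trace}
We have $\tr\bar\nu^2=b^+-1$.
\end{lm}

\begin{proof}
By \eqref{g1}, the exceptional case $(1,0,0)$ of \eqref{diff} is
$$C=-\frac{\theta\chi}{24}-\frac{(c_1,s_2)}{24}.$$
Both terms vanish by Lemma \ref{pos} and \eqref{BW}. Since $\dim H=\chi$, the
equation $C=0$ gives
$$\tr\mu^2=\frac{\chi}{4}-\frac{\chi-2c_1^2}{12}
=\frac{c_1^2+\chi}{6}=b^++1.$$
The last equality uses $c_1^2=2\chi+3(b^+-b^-)$.

By Lemmas \ref{filt} and \ref{pos}, $\mu$ is block triangular with diagonal
blocks $-1$, $\bar\nu$, $1$. Hence $\tr\mu^2=2+\tr\bar\nu^2$.
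\end{proof}

\subsection{Proof of Theorem \ref{obs}}

The weights are $\pm1$ together with the eigenvalues of $\bar\nu$. By
\eqref{BW} and Lemma \ref{pos}, $\bar\nu$ annihilates $B$. By
skew-adjointness, its image lies in $B^\perp$. Its nonzero eigenvalues are
therefore those of the induced operator on
$$B^\perp/(B\cap B^\perp).$$
This space has dimension $r(X)$ and carries a nondegenerate symmetric form.
The induced operator is skew-adjoint, so its nonzero eigenvalues occur in pairs
$\pm\lambda_1,\ldots,\pm\lambda_j$ with $2j\leq r(X)$. Lemma \ref{trace} gives
$2\sum\lambda_i^2=b^+-1$. \qed

\section{Lagrangian tori and basic classes}\label{two}

\subsection{Overview}

To apply Theorem \ref{obs}, we must make $r(X)$ small without lowering $b^+$.
Knot surgery along Lagrangian tori leaves the cohomology ring unchanged. We
show that it puts the classes of the tori in $B$.

\subsection{Knot surgery}\label{knot}

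Let $M$ be the result of 0-surgery on the trefoil. It is a torus bundle over
the circle, and a meridian $\gamma$ of the knot is a section. The manifold
$S^1\times M$ has a symplectic form $\Omega$ for which
$$S=S^1\times \gamma$$
is a symplectic torus of square 0. The complement of a tubular neighborhood of
$S$ is $S^1\times E$, where $E$ is the exterior of the trefoil.

\emph{Knot surgery} along a torus $T$ of square 0 is the fiber sum with
$S^1\times M$ along $T$ and $S$ \cite{FS2}. A neighborhood $T\times D^2$ is
replaced by $S^1\times E$, and each normal disk is replaced by a punctured
torus. We record two properties.
\begin{enumerate}
\item[(i)] The degree 1 map from $E$ to the solid torus is a homology
isomorphism. It induces a map from the new manifold to the old one, which
identifies their integral homology groups and intersection forms.
\item[(ii)] The group $\pi_1(S^1\times E)$ is normally generated by loops in
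the boundary.
\end{enumerate}

\subsection{The rank estimate}

\begin{pr}\label{rank}
Let $(V,\omega)$ be a closed symplectic 4-manifold with $b_1=0$, $b^+>1$, and
$c_1^2\neq0$. Let $T_1,\ldots,T_m\subset V$ be disjoint Lagrangian tori with
linearly independent real homology classes. Let $X$ be obtained by knot surgery
along all of them. Then $X$ admits a symplectic form, and
$$r(X)\leq b_2(V)-2m-1.$$
The same bound holds for every blow-up of $X$.
\end{pr}

\begin{proof}
Orient the tori and fix the smooth gluing maps. Choose signs
$\epsilon=(\epsilon_1,\ldots,\epsilon_m)$. By linear independence and
\cite[Lemma 1.6]{Go}, there is an arbitrarily small perturbation of $\omega$
for which each $T_i$ is symplectic, with $\epsilon_i$ times its chosen
orientation.

Give the $i$th copy of $S^1\times M$ a positive multiple of the form
$\epsilon_i\Omega$, scaled so that the areas of $S$ and $T_i$ agree. The forms
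$\Omega$ and $-\Omega$ define the same orientation of $S^1\times M$. Changing
$\epsilon_i$ reverses the orientations of $T_i$, of $S$, and of both normal
bundles. The fixed gluing maps are therefore admissible for Gompf's symplectic
sum \cite[Theorem 1.4]{Go} for every $\epsilon$. We obtain $2^m$ symplectic
forms on the same oriented smooth manifold $X$.

Under the identification (i) of Section \ref{knot}, their canonical classes are
\begin{equation}\label{can}
K_\epsilon=K_V+2\sum_{i=1}^m\epsilon_i[T_i].
\end{equation}
This is the usual formula for surgery with a fibered knot of genus 1
\cite{FS2}. Indeed, $K_\epsilon-K_V$ is dual to a cycle in the copies of
$S^1\times E$, whose second homology is generated by the classes $[T_i]$.
Replacing a normal disk by a punctured torus lowers the relative Chern number
by 2, which gives the coefficients.

Every $K_\epsilon$ is a basic class of $X$ by \cite{T1}. By \eqref{can}, $B$
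contains
$$B_0=\mathrm{span}\big(K_V,[T_1],\ldots,[T_m]\big).$$
Since the tori are disjoint and Lagrangian, the classes $[T_i]$ are orthogonal
to all of $B_0$. Since $K_V^2\neq0$, the space $B_0$ has dimension $m+1$, and
$B_0\cap B_0^\perp$ has dimension $m$. The intersection form on $B_0^\perp$
therefore has rank
$$(b_2-m-1)-m.$$
The bound follows from $B^\perp\subset B_0^\perp$.

The basic classes of a blow-up are the classes $\kappa\pm e$, where $\kappa$ is
basic and $e$ is the exceptional class \cite{FS1}. Blowing up thus leaves
$B^\perp$ unchanged.
\end{proof}

\section{Surgery on a product of curves}\label{three}

\subsection{Overview}

The square of a genus $g$ curve has $b_2=4g^2+2$ and contains $2g^2$ disjoint
Lagrangian tori. We use $4g$ of the tori to kill $H_1$ or $\pi_1$. The
remaining tori are enough for Proposition \ref{rank} to give a bound
independent of $g$.

\subsection{The tori}

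\subsubsection{}

Let $n\geq2$, and let $\Sigma$ be a closed surface of genus $g=n+1$ with an
area form. Choose disjoint one-holed tori $\Sigma_i\subset\Sigma$, indexed by
$i\in\Z/g$, and a point $x$ outside all of them. Let $a_i,b_i$ be simple closed
curves in the interior of $\Sigma_i$ which meet transversely in one point. For
each of these curves $\gamma$, let $\gamma^-$ and $\gamma^+$ be the boundary
curves of a thin annulus around $\gamma$.

Let $Y=\Sigma\times\Sigma$, with the product symplectic form. The \emph{blocks}
$$Y_{ij}=\Sigma_i\times\Sigma_j$$
are pairwise disjoint. In each block we choose two Lagrangian tori $T$,
according to the table. The table also assigns to $T$ a dual torus $T^*$ and
two loops $\delta(T)$ and $\eta(T)$.

\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
block $Y_{ij}$ & $T$ & $T^*$ & $\delta(T)$ & $\eta(T)$\\
\hline
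$j\neq i+1$ & $a_i\times a_j^-$ & $b_i^+\times b_j$ & $a_i\times x$ &
$x\times b_j$\\
 & $b_i\times a_j^+$ & $a_i^+\times b_j$ & $b_i\times x$ & $x\times b_j$\\
\hline
$j=i+1$ & $a_i^-\times a_j$ & $b_i\times b_j^+$ & $x\times a_j$ &
$b_i\times x$\\
 & $a_i^+\times b_j$ & $b_i\times a_j^+$ & $x\times b_j$ & $b_i\times x$\\
\hline
\end{tabular}
\end{center}

The $2g^2$ tori $T$ are pairwise disjoint. The dual $T^*$ meets $T$
transversely in one point and misses all the other chosen tori. We call the
factor of $T$ without a superscript the \emph{direction} of $T$. The Lagrangian
framing of $T$ is given by the nearby product tori.

\subsubsection{}

Let $Y^\circ$ be the complement of small tubular neighborhoods of all the tori
$T$.

\begin{lm}\label{loops}
For each $T$, the following hold in $Y^\circ$.
\begin{enumerate}
\item[(i)] The Lagrangian push-off of the direction of $T$ is freely homotopic
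to $\delta(T)$.
\item[(ii)] The meridian of $T$ is a commutator of two loops, one of which is
freely homotopic to $\eta(T)$.
\end{enumerate}
\end{lm}

\begin{proof}
We treat $j\neq i+1$. The other case follows by exchanging the factors.

The push-off is $\gamma\times v$, where $\gamma$ is $a_i$ or $b_i$ and $v$ lies
just outside the annulus around $a_j$. The complement of that annulus in
$\Sigma_j$ is connected. So $v$ can be moved to $x$ without meeting the annulus
or any other $\Sigma_h$. The loop enters no block other than $Y_{ij}$ and misses
both tori there. This proves (i).

The meridian bounds the punctured torus $T^*\cap Y^\circ$. It is therefore the
commutator of two generators, one of which is freely homotopic to $w\times b_j$
for a point $w\in\Sigma_i$ away from $a_i\cup b_i$. The complement of
$a_i\cup b_i$ in $\Sigma_i$ is connected. So $w$ can be moved to $x$ without
meeting $a_i\cup b_i$ or any other $\Sigma_h$. This proves (ii).
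\end{proof}

\subsubsection{}\label{spare}

We call the $4g$ tori in the blocks $Y_{ii}$ and $Y_{i,i+1}$ \emph{active}.
Their loops $\delta(T)$ are
\begin{equation}\label{gens}
a_i\times x,\quad b_i\times x,\quad x\times a_i,\quad x\times b_i,
\qquad i\in\Z/g.
\end{equation}
These loops form a basis of $H_1(Y,\Z)$ and normally generate $\pi_1(Y)$.

We call the other tori \emph{spare}. Their number is
$$m=2g^2-4g=2n^2-2.$$
A modification of $Y$ inside the active blocks does not affect the spare tori
or their duals. After such a modification, the spare tori are still Lagrangian
and linearly independent in homology.

\subsubsection{}

\emph{Luttinger surgery} along $T$ removes a neighborhood $T\times D^2$ and
reglues it. The new disk is attached along the sum of the meridian and the
Lagrangian push-off of the direction. The symplectic form outside the
neighborhood extends over the new manifold \cite{Lu,ADK}. The Euler
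characteristic and the signature do not change.

\subsection{Proof of Theorem \ref{all}}

Let $V'$ be obtained from $Y$ by Luttinger surgery along all the active tori.
By Lemma \ref{loops}(ii), the meridians are null-homologous. The complement of
the active tori therefore has the same first homology as $Y$. By Lemma
\ref{loops}(i), the surgeries kill the basis \eqref{gens}. Hence
$H_1(V',\Z)=0$.

The Euler characteristic of $V'$ is $4n^2$, and the signature is 0. So
$$b_2=4n^2-2,\qquad b^+=2n^2-1,\qquad c_1^2=8n^2.$$
Let $X_n'$ be obtained from $V'$ by knot surgery along the spare tori. It has
the same homology and intersection form as $V'$. By Proposition \ref{rank},
$X_n'$ is symplectic and
$$r(X_n')\leq(4n^2-2)-2(2n^2-2)-1=1.$$
If $L_kZ=0$ for some $k\geq0$, Theorem \ref{obs} gives $j=0$ and hence
$b^+=1$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{sc}}

\subsubsection{}

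We treat one active torus differently. Let
$$T_0=a_0^+\times b_1\subset Y_{01}.$$
A Thom form of $T_0^*$ has nonzero integral over $T_0$. After adding an exact
form supported near $T_0$, we may assume that it restricts to an area form on
$T_0$. Add a small multiple of the result to the symplectic form of $Y$. Then
$T_0$ becomes symplectic, and the form is unchanged near all the other tori.

Let $E(1)$ be the rational elliptic surface. The complement of a regular fiber
in $E(1)$ is simply connected \cite{Go}. Let $V$ be obtained from $Y$ by
\begin{enumerate}
\item[(i)] the symplectic sum with $E(1)$ along $T_0$ and a regular fiber,
\item[(ii)] Luttinger surgery along the other $4g-1$ active tori.
\end{enumerate}
Let $X_n$ be obtained from $V$ by knot surgery along the spare tori.

\begin{lm}
The manifold $X_n$ is simply connected.
\end{lm}

\begin{proof}
We call a loop in $Y^\circ$ \emph{trivial} if it is null-homotopic in $X_n$.
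Lemma \ref{loops} has three consequences.
\begin{enumerate}
\item[(a)] The loop $\delta(T_0)=x\times b_1$ is trivial, since it can be moved
into the simply connected piece coming from $E(1)$.
\item[(b)] If $\eta(T)$ is trivial, so is the meridian of $T$.
\item[(c)] If $T$ is active and $\eta(T)$ is trivial, so is $\delta(T)$. For
$T\neq T_0$, this follows from (b) and the relation imposed by the Luttinger
surgery. For $T_0$, it follows from (a).
\end{enumerate}

Suppose $x\times b_i$ is trivial. By (c) for the block $Y_{ii}$, the loops
$a_i\times x$ and $b_i\times x$ are trivial. By (c) for the block $Y_{i,i+1}$,
the loops $x\times a_{i+1}$ and $x\times b_{i+1}$ are then trivial. Starting
from (a) and going once around $\Z/g$, we find that all the loops \eqref{gens}
are trivial. Every $\eta(T)$ is among them. By (b), all meridians are trivial.

The map $\pi_1(Y^\circ)\to\pi_1(Y)$ is surjective, and its kernel is normally
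generated by the meridians. So the meridians and the loops \eqref{gens}
normally generate $\pi_1(Y^\circ)$. The image of $\pi_1(Y^\circ)$ in
$\pi_1(X_n)$ is therefore trivial.

Each piece attached to $Y^\circ$ has connected boundary, and its fundamental
group is normally generated by loops in that boundary. Van Kampen's theorem
gives $\pi_1(X_n)=1$.
\end{proof}

\subsubsection{}

The manifolds $V$ and $X_n$ have the same homology, so $b_1(V)=0$. The sum with
$E(1)$ adds 12 to the Euler characteristic and $-8$ to the signature. Hence
$$b_2=4n^2+10,\qquad b^+=2n^2+1,\qquad b^-=2n^2+9,\qquad c_1^2=8n^2.$$
By Section \ref{spare} and Proposition \ref{rank}, $X_n$ is symplectic, and
$$r\leq(4n^2+10)-2(2n^2-2)-1=13$$
for $X_n$ and all its blow-ups.

Theorem \ref{obs} applies to these manifolds. One of the blow-ups has
$c_1^2=0$, but the proof applies to it as well. Indeed, the hypothesis
$c_1^2\neq0$ was used only in Lemma \ref{pos}, to find a class of nonzero square
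in $W$. An exceptional class serves the same purpose.

Suppose $L_kZ=0$ for some $k\geq0$. Then
$$\lambda_1^2+\dots+\lambda_j^2=n^2,\qquad j\leq6.$$
Some weight therefore has absolute value at least $n/\sqrt6$. For $n\geq3$, this
exceeds 1, so the grading is not of Hodge type.

\subsubsection{}

The blow-up of $X_n$ at $8n^2+1$ points is simply connected and has odd
intersection form with
$$b^+=2n^2+1,\qquad b^-=10n^2+10.$$
The same is true of the projective elliptic surface $E(n^2+1)$ blown up at one
point. Odd indefinite unimodular forms are determined by $b^\pm$. The two
smooth manifolds are therefore homeomorphic by Freedman's theorem \cite{Fr}.
\qed

\end{document}
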